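\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,cite}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bK}{\boldsymbol{K}}
\newcommand{\bM}{\boldsymbol{M}}
\newcommand{\bI}{\boldsymbol{I}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Completeness of Cauchy matrix solutions]{Completeness of the Cauchy matrix
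solutions of the discrete massive Thirring model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a converse to the Cauchy matrix construction of the discrete four-component
massive Thirring model (MTM) of Mu, Wang and Zhao. We give a Lax pair and single out the
branch of the model on which it holds. On this branch the local reduction is solvable for
all time, and its summable solutions obey a sharp dichotomy: either the solution is a pure
soliton solution and its $\ell^1$ norm stays bounded, or this norm grows exactly like
$|t|^{1/2}$. No smallness or genericity is assumed. The AKNS-type Cauchy matrix solutions
of the local reduction are never singular and, apart from solutions that carry charge at
the speed of light, they exhaust the first alternative. For the unreduced model, and hence
for its nonlocal reductions, we prove completeness in the class of solutions bounded in
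$\ell^1$.
\end{abstract}

\maketitle

\section{Introduction}

The massive Thirring model (MTM) is a Dirac equation in $1+1$ dimensions with the
self-interaction introduced by Thirring \cite{T1958}. Its classical integrability was found
by Mikhailov \cite{M1976}. In light-cone coordinates it is the reduction
$(q_2,q_4)=(q_1^*,q_3^*)$, where ${}^*$ is complex conjugation, of the system \cite{BG1987}
\begin{equation}\label{cont}
\begin{aligned}
&\ii q_{1,t}+q_3+q_1q_3q_4=0, &\qquad& \ii q_{2,t}-q_4-q_2q_3q_4=0,\\
&\ii q_{3,x}+q_1+q_1q_2q_3=0, && \ii q_{4,x}-q_2-q_1q_2q_4=0.
\end{aligned}
\end{equation}

Several lattice versions are known. Nijhoff, Capel and Quispel obtained one by direct
linearization \cite{NCQ1983}. Tsuchida constructed a matrix version with a Lax pair, a
Darboux transformation and a Yang--Baxter map \cite{T2024}, and Chen and Feng gave a
bilinear discretization \cite{CF2025}. Recently Mu, Wang and Zhao \cite{MWZ} applied the
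Cauchy matrix approach \cite{NAH2009,ZZ2013} to \eqref{cont} and arrived at the discrete
four-component MTM
\begin{subequations}\label{D}
\begin{align}
&(q_1-\ii q\wh q_3)^2-(\wh q_1+\ii qq_3)^2+(q_1q_3+\wh q_1\wh q_3)
[q_2(q_1-\ii q\wh q_3)-\wh q_2(\wh q_1+\ii qq_3)]=0,\label{Da}\\
&(q_2+\ii q\wh q_4)^2-(\wh q_2-\ii qq_4)^2+(q_2q_4+\wh q_2\wh q_4)
[q_1(q_2+\ii q\wh q_4)-\wh q_1(\wh q_2-\ii qq_4)]=0,\label{Db}\\
&(q_3+\ii p\wt q_1)^2-(\wt q_3-\ii pq_1)^2+(q_1q_3+\wt q_1\wt q_3)
[q_4(q_3+\ii p\wt q_1)-\wt q_4(\wt q_3-\ii pq_1)]=0,\\
&(q_4-\ii p\wt q_2)^2-(\wt q_4+\ii pq_2)^2+(q_2q_4+\wt q_2\wt q_4)
[q_3(q_4-\ii p\wt q_2)-\wt q_3(\wt q_4+\ii pq_2)]=0.
\end{align}
\end{subequations}
Here $\wt f=f(n+1,m)$, $\wh f=f(n,m+1)$, and $p,q$ are lattice parameters. They found
soliton and multiple-pole solutions of AKNS type and of KP type, and gave sufficient
conditions for these to satisfy a local or a nonlocal reduction. They left open the Lax
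pair, the singularity conditions and the dynamics. For the related discrete
Fokas--Lenells equations, one- and two-soliton dynamics have since been described in
\cite{MZ2026}.

A direct method produces solutions, but does not say which solutions it produces. The
natural guess is that it gives all those that emit no radiation. Rigidity theorems of this
kind are known for equations of Korteweg--de Vries type, through the work of Martel and
Merle \cite{MM2000} and of Friederich \cite{F2020}. For the continuous MTM, long-time
behaviour has been studied by inverse scattering and steepest descent
\cite{PS2019,HLQ,DZ1993}, for weighted data under spectral assumptions. We know of no
corresponding result for a fully discrete MTM.

In this paper we confirm the guess for summable solutions of \eqref{D}. Let $t=n-m$ be the
time and $\Lambda(t)$ the $\ell^1$ norm of a solution at time $t$, as defined in
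Section \ref{s2}. Our main result, Theorem \ref{main}, says that for every localized
solution of the local reduction, on the integrable branch,
\[
\text{either}\quad \sup_t\Lambda(t)<\infty,\qquad\text{or}\quad
c|t|^{1/2}\le\Lambda(t)\le C|t|^{1/2}\ \text{ for all large }|t|.
\]
The first case consists exactly of the soliton solutions. Unless some charge travels at the
speed of light, they are given by the AKNS-type formula of \cite{MWZ}, with an arbitrary
direct sum of Jordan blocks as spectral matrix. The proof computes no asymptotics, and it
allows multiple eigenvalues, infinitely many eigenvalues and spectral singularities. Its
main step is that a nonzero reflection coefficient forces a fixed amount of $\ell^1$ mass
into every window of length of order $|t|^{1/2}$ in a suitable cone.

Section \ref{s2} contains the Lax pair and the initial value problem. Section \ref{s3}
shows that the Cauchy matrix solutions of the local reduction are regular and uniformly
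summable. Section \ref{s4} gives the lower bound for radiation. The completeness theorems
are proved in Section \ref{s5}, and Section \ref{s6} concludes.

\section{Lax pair and initial value problem}\label{s2}

Throughout, $p,q>0$ and $pq\ne1$. For real parameters positivity is only a normalization,
since \eqref{D} is invariant under $(n,p)\to(-n,-p)$ and under $(m,q)\to(-m,-q)$. We put
$\Omega=\{\re\lambda>0\}$. The letters $c,C$ denote positive constants that may depend on
$p,q$ and on the solution, but not on the lattice point.

\subsection{Edge variables and the Lax pair}

In \cite[Section 2.2]{MWZ}, system \eqref{D} is obtained by eliminating two nonzero
functions $\alpha,\beta$ from the linear relations
\begin{subequations}\label{lin}
\begin{align}
U_1&:=\wh q_1+\alpha q_1=\ii q(\alpha\wh q_3-q_3), &
U_2&:=q_2+\alpha\wh q_2=\ii q(\alpha q_4-\wh q_4),\label{lina}\\
U_3&:=q_3+\beta\wt q_3=\ii p(\beta q_1-\wt q_1), &
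U_4&:=\wt q_4+\beta q_4=\ii p(\beta\wt q_2-q_2)
\end{align}
\end{subequations}
and the quadratic relations
\begin{equation}\label{quad}
\ii U_1U_2=q(\alpha^2-1),\qquad \ii U_3U_4=p(\beta^2-1).
\end{equation}
We attach $(\beta,U_3,U_4)$ to the $n$-edges and $(\alpha,U_1,U_2)$ to the $m$-edges of
$\mathbb Z^2$, and set
\begin{equation}\label{LM}
\cL=\begin{pmatrix}\lambda+p\beta&\lambda U_3\\-\ii U_4&p-\beta\lambda\end{pmatrix},\qquad
\cM=\begin{pmatrix}q\lambda+\alpha&\ii\lambda U_1\\U_2&q\alpha\lambda-1\end{pmatrix}.
\end{equation}
Relations \eqref{quad} are equivalent to $\det\cL=\beta(p^2-\lambda^2)$ and
$\det\cM=\alpha(q^2\lambda^2-1)$. The vacuum $\alpha=\beta=1$, $U_\iota=0$ gives
$\cL_0=\diag(p+\lambda,p-\lambda)$ and $\cM_0=\diag(q\lambda+1,q\lambda-1)$. The Lax
equation is
\begin{equation}\label{lax}
\wh\cL\,\cM=\wt\cM\,\cL .
\end{equation}

\begin{theorem}\label{thlax}
{\rm(i)} If edge variables satisfy \eqref{quad} and \eqref{lax}, then \eqref{lin} has a
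unique solution $q_1,\dots,q_4$ with prescribed values at one vertex, and it solves
\eqref{D}.

{\rm(ii)} Conversely, \eqref{lin} and \eqref{quad} imply \eqref{lax} on every square where
$\alpha\wh\beta=\wt\alpha\beta\ne\pm1$. They also imply \eqref{lax} on every square where
all values of $|q_\iota|$, $|\alpha-1|$ and $|\beta-1|$ are below a constant $\delta(p,q)>0$.
\end{theorem}

\begin{proof}
Each side of \eqref{lax} has the form
\begin{equation}\label{prod}
\begin{pmatrix}q\lambda^2+\tau_1\lambda+p\gamma&\lambda(\ii pW_1+qW_3\lambda)\\
pW_2-\ii qW_4\lambda&-q\gamma\lambda^2+\tau_2\lambda-p\end{pmatrix},
\end{equation}
where $(\gamma;W_1,\dots,W_4)$ equals, on the left and on the right respectively,
\begin{align*}
&\Bigl(\alpha\wh\beta;\ \wh\beta U_1+\tfrac{\ii}{p}\wh U_3,\ U_2-\tfrac{\ii}{p}\alpha\wh U_4,\
\alpha\wh U_3+\tfrac{\ii}{q}U_1,\ \wh U_4-\tfrac{\ii}{q}\wh\beta U_2\Bigr),\\
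&\Bigl(\wt\alpha\beta;\ \wt U_1-\tfrac{\ii}{p}\wt\alpha U_3,\ \beta\wt U_2+\tfrac{\ii}{p}U_4,\
U_3-\tfrac{\ii}{q}\beta\wt U_1,\ \wt\alpha U_4+\tfrac{\ii}{q}\wt U_2\Bigr).
\end{align*}
Relations \eqref{lin} transport the $q_\iota$ along an edge by an invertible affine map.
Along either route around a square they give
\begin{equation}\label{W}
W_1=\wh{\wt q}_1+\gamma q_1,\quad W_2=q_2+\gamma\wh{\wt q}_2,\quad
W_3=q_3+\gamma\wh{\wt q}_3,\quad W_4=\wh{\wt q}_4+\gamma q_4 .
\end{equation}
So \eqref{lax} makes the two routes agree, which proves (i).

The determinant of \eqref{prod} is $\gamma(p^2-\lambda^2)(q^2\lambda^2-1)$. Hence
\begin{equation}\label{tau}
\begin{gathered}
\tau_2-\gamma\tau_1=-\ii qW_3W_4,\qquad \gamma\tau_2-\tau_1=\ii pW_1W_2,\\
\tau_1\tau_2-pq(1+\gamma^2)-(1+p^2q^2)\gamma=pq(W_1W_4+W_2W_3).
\end{gathered}
\end{equation}
If both sides of \eqref{lax} have the same $\gamma\ne\pm1$, they have the same $W_\iota$ by
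\eqref{W}, and the same $\tau_1,\tau_2$ by the first two equations. For the last assertion,
insert \eqref{W} in \eqref{tau} and regard $(\gamma,\tau_1,\tau_2)$ as unknown. For zero
fields $(1,1+pq,1+pq)$ is a solution, with Jacobian $4(1+pq)^2\neq0$. By the implicit
function theorem there is only one nearby solution for small fields, so the two sides of
\eqref{lax} coincide.
\end{proof}

\begin{remark}
The polynomial system \eqref{D} alone does not imply \eqref{lax}. First, \eqref{Da} and
\eqref{Db} say that the two values of $\alpha$ computed from \eqref{lina} solve the same
quadratic equation, and they may be different roots. Second, take any edge variables on one
square that satisfy \eqref{quad} and $\alpha\wh\beta\ne\wt\alpha\beta$. The two copies of
\eqref{W} can then be solved for $q_\iota$ and $\wh{\wt q}_\iota$, which gives a solution
of \eqref{D} on that square violating \eqref{lax}. Neither phenomenon occurs near the
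vacuum.
\end{remark}

\begin{remark}
The matrices \eqref{LM} are of a known type. For $\beta\ne-1$, conjugation by
$\diag(1,\sqrt\lambda)$ turns $\cL/(p+\lambda)$ into the scalar Lax matrix of Tsuchida
\cite{T2024}, with parameters $(1,p,1,-p)$ and fields $U_3/(1+\beta)$,
$-\ii U_4/(1+\beta)$. What Theorem \ref{thlax} adds is their link with \eqref{D}.
\end{remark}

From now on we stay on the integrable branch: a \emph{solution} of the four-component model
is a family $(q_\iota,\alpha,\beta)$ satisfying \eqref{lin}, \eqref{quad} and \eqref{lax}
on $\mathbb Z^2$.

Let $\Sigma_t$ be the staircase through the vertices with $n-m\in\{t,t+1\}$. We number its
vertices by $j=n+m$, and edge $j$ joins vertex $j$ to vertex $j+1$. Put
$\varepsilon_j=|U_3|+|U_4|+|\beta-1|$ on an $n$-edge,
$\varepsilon_j=|U_1|+|U_2|+|\alpha-1|$ on an $m$-edge, and
\[
\Lambda(t)=\sum_{j\in\mathbb Z}\varepsilon_j(t).
\]
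A solution is \emph{localized} if $\Lambda(t)<\infty$ for each $t$ and $q_\iota\to0$ as
$j\to-\infty$ on $\Sigma_0$. The second condition only fixes the constants of integration
in Theorem \ref{thlax}(i).

\subsection{The local reduction}

By the \emph{discrete MTM} we mean the reduction $q_2=q_1^*$, $q_4=q_3^*$,
$|\alpha|=|\beta|=1$. Its edge variables satisfy
\begin{equation}\label{sph}
U_2=\alpha U_1^*,\quad |U_1|^2=2q\im\alpha,\qquad U_4=\beta U_3^*,\quad |U_3|^2=2p\im\beta ,
\end{equation}
so each edge carries a point of a two-sphere. Conversely, with such edge variables the
transport \eqref{lin} preserves $q_2=q_1^*$, $q_4=q_3^*$. The \emph{charge} of an edge is
$\theta=\arg\alpha$ or $\arg\beta$, taken in $[0,\pi]$. Note that
$c\sqrt{\theta_j}\le\varepsilon_j\le C\sqrt{\theta_j}$.

For a rational function $A$ put $A^\#(\lambda)=A(-\lambda^*)^*$. For a constant $u$ with
$|u|=1$ write
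\begin{equation}\label{form}
[A,B;u]=\begin{pmatrix}A&\lambda B\\-\ii uB^\#&uA^\#\end{pmatrix},\qquad
\det[A,B;u]=u(AA^\#+\ii\lambda BB^\#).
\end{equation}
Products and inverses of such matrices have the same form. We call $[A,B;u]$
\emph{normalized of degree $d$} if $A$ is a monic polynomial of degree $d$, $B$ is a
polynomial of degree less than $d$, and the \emph{weight} $uA(0)^*$ is real and nonzero.
Under multiplication degrees add and weights multiply.

Now $\cL=[\lambda+p\beta,U_3;\beta]$ and $\cM/q=[\lambda+\alpha/q,\ii U_1/q;-\alpha]$. By
\eqref{sph} and \eqref{form}, the matrices $\cL$ are exactly the normalized matrices of
degree one and weight $p$ that are singular at $\lambda=p$. The matrices $\cM/q$ are those
of degree one and weight $-1/q$ that are singular at $\lambda=1/q$. We refer to both kinds
as \emph{edge matrices}.

\begin{prop}\label{factor}
Let $k\in\Omega$, $w=\pm|k|$, and let $\xi\in\mathbb C^2$ be a unit vector. Put
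\begin{equation}\label{g}
\Delta=|\xi_1|^2+\ii k|\xi_2|^2,\qquad A_0=-k\frac{\Delta^*}{\Delta},\qquad
B_0=-\ii(k+k^*)\frac{\xi_1\xi_2^*}{\Delta}.
\end{equation}
Then $g=[\lambda+A_0,B_0;w/A_0^*]$ is the only normalized matrix of degree one and weight
$w$ with $g(k)\xi=0$. If $P$ is normalized of degree $d$ and $P(k)\xi=0$, then $Pg^{-1}$ is
normalized of degree $d-1$.
\end{prop}

\begin{proof}
We have $\Delta\ne0$ because $\re k>0$, and substitution gives $g(k)\xi=0$. By
\eqref{form}, the zeros of $\det g$ are $k$ and $-k^*$, both simple. The columns of the
adjugate of $g(k)$ are therefore multiples of $\xi$, so $Pg^{-1}$ has no pole at $k$. Being
of the form \eqref{form}, it has none at $-k^*$ either, and so it is a polynomial. It is
normalized because $P(0)$, $g(0)$ are lower triangular and the leading coefficients of $P$,
$g$ are upper triangular with first entry $1$. The case $d=1$ gives uniqueness.
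\end{proof}

Refactorization maps on products of spheres also occur in discrete Landau--Lifshitz models
\cite{KIPP}. Here we use such a map to solve the initial value problem.

\begin{theorem}\label{global}
Arbitrary edge data \eqref{sph} on $\Sigma_0$, together with $q_1,q_3$ at one vertex, extend
to a unique solution of the discrete MTM on $\mathbb Z^2$. The total charge
$Q=\sum_j\theta_j(t)$ is conserved, and
\begin{equation}\label{upper}
\Lambda(t)\le C(p,q)\,|t|^{1/2}\Lambda(0),\qquad t\ne0 .
\end{equation}
\end{theorem}

\begin{proof}
To pass from $\Sigma_t$ to $\Sigma_{t+1}$ we must solve \eqref{lax} for $(\cL,\wt\cM)$ on a
row of squares. The matrix $P=\wh\cL\cM/q$ is normalized of degree two and weight $-p/q$.
Since $pq\ne1$, its determinant has a simple zero at $p$. So $\cL$ must be the matrix $g$
of Proposition \ref{factor} with $k=w=p$ and $\xi\in\ker P(p)$. The quotient $P\cL^{-1}$
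has weight $-1/q$ and is singular at $1/q$, so it is an edge matrix $\wt\cM/q$. The
backward step is the same, with $k=1/q$, $w=-1/q$. Theorem \ref{thlax}(i) supplies the
vertex fields.

The map just constructed is continuous on $S^2\times S^2$ and fixes the vacuum. On each
square $\alpha\wh\beta=\wt\alpha\beta$, so incoming and outgoing charges differ by a
multiple of $2\pi$, which is zero by connectedness. Thus a time step only redistributes
charge within pairs of adjacent edges. Divide $\mathbb Z$ into blocks $J$ of length $|t|$,
and let $J'$ be the union of $J$ and its two neighbours. Then
\[
\sum_{j\in J}\sqrt{\theta_j(t)}\le\Bigl(|t|\sum_{j\in J}\theta_j(t)\Bigr)^{1/2}
\le\Bigl(|t|\sum_{j\in J'}\theta_j(0)\Bigr)^{1/2}\le|t|^{1/2}\sum_{j\in J'}\sqrt{\theta_j(0)} .
\]
Summing over $J$ gives \eqref{upper}.
\end{proof}

\section{Soliton solutions}\label{s3}

This section recasts the AKNS-type solutions as rational dressings of the vacuum, in the
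sense of Zakharov and Shabat \cite{ZS1979}, and derives their regularity and a uniform
bound.

\subsection{Dressing matrices and AKNS-type solutions}

A \emph{dressing matrix} of a solution is a matrix $G(\lambda;n,m)$, rational in $\lambda$,
with $\det G=v(n,m)\ne0$ independent of $\lambda$, such that
\begin{equation}\label{dress}
\wt G\cL_0=\cL G,\qquad \wh G\cM_0=\cM G,
\end{equation}
and such that, as $\lambda\to0$ and $\lambda\to\infty$ respectively,
\begin{equation}\label{jets}
G=\begin{pmatrix}v+O(\lambda)&-\ii q_1\lambda+O(\lambda^2)\\vq_2+O(\lambda)&1+O(\lambda)\end{pmatrix},
\quad
G=\begin{pmatrix}1+O(\lambda^{-1})&-vq_3+O(\lambda^{-1})\\
-\ii q_4\lambda^{-1}+O(\lambda^{-2})&v+O(\lambda^{-1})\end{pmatrix}.
\end{equation}
A \emph{soliton solution} is a solution with a dressing matrix whose entries have a common
denominator that is independent of $(n,m)$ and has no imaginary zeros.

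If $G$ satisfies \eqref{dress} and the $q_\iota$ are defined by \eqref{jets}, then
\eqref{lin} holds automatically. Indeed $\alpha=\wh v/v$, $\beta=\wt v/v$, and the eight
relations are the off-diagonal entries of \eqref{dress} at $0$ and $\infty$. For instance,
$(p-\lambda)\wt G_{12}=(\lambda+p\beta)G_{12}+\lambda U_3G_{22}$ gives
$U_3=\ii p(\beta q_1-\wt q_1)$ at $0$ and $U_3=q_3+\beta\wt q_3$ at $\infty$.

We recall the data of \cite[Section 4.1]{MWZ}. Let $\bK_1,\bK_2$ be $N\times N$ matrices
whose spectra $\cE(\bK_1)$, $\cE(\bK_2)$ are disjoint and avoid $0,\pm p,\pm1/q$. With
upper signs for $\iota=1$ and lower signs for $\iota=2$, let
\[
\br_\iota=\Bigl(\bI\pm\frac{\bK_\iota}{p}\Bigr)^n\Bigl(\bI\pm\frac{\bK_\iota^{-1}}{q}\Bigr)^m\br_\iota^0,
\qquad
\bs_\iota^T=(\bs_\iota^0)^T\Bigl(\bI\mp\frac{\bK_\iota}{p}\Bigr)^{-n}
\Bigl(\bI\mp\frac{\bK_\iota^{-1}}{q}\Bigr)^{-m},
\]
and let $\bM_1,\bM_2$ solve $\bK_1\bM_1-\bM_1\bK_2=\br_1\bs_2^T$ and
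$\bK_2\bM_2-\bM_2\bK_1=\br_2\bs_1^T$. The AKNS-type solution is
\begin{equation}\label{akns}
\begin{aligned}
q_1&=-\bs_1^T(\bI-\bM_1\bM_2)^{-1}\bK_1^{-1}\br_1, &
q_2&=-\ii v^{-1}\bs_2^T\bK_2^{-1}(\bI-\bM_2\bM_1)^{-1}\bK_2^{-1}\br_2,\\
q_3&=\ii v^{-1}\bs_1^T(\bI-\bM_1\bM_2)^{-1}\br_1, &
q_4&=-\bs_2^T\bK_2^{-1}(\bI-\bM_2\bM_1)^{-1}\br_2,
\end{aligned}
\end{equation}
where $v=1+\bs_1^T(\bI-\bM_1\bM_2)^{-1}\bM_1\bK_2^{-1}\br_2$, $\alpha=\wh v/v$ and
$\beta=\wt v/v$. In \cite{MWZ} the factor $\bK_2^{-1}$ in $q_4$ stands next to $\br_2$; the
two expressions agree by the identities $\boldsymbol{vw}=\bI$, $\det\boldsymbol v=1$ of
that paper.

Put $F_1=-\ii\bs_1^T(\lambda-\bK_1)^{-1}\br_1$ and
$F_2=\ii\bs_2^T(\lambda-\bK_2)^{-1}\bK_2^{-1}\br_2$, and let $\Pi_\iota$ denote the sum of
the principal parts on $\cE(\bK_\iota)$. For $h$ holomorphic near $\cE(\bK_\iota)$ we have
$\Pi_\iota[h(\lambda)(\lambda-\bK_\iota)^{-1}]=h(\bK_\iota)(\lambda-\bK_\iota)^{-1}$. Hence
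\begin{equation}\label{rho}
F_1=\Pi_1(\rho^{-1}F_1^0),\quad F_2=\Pi_2(\rho F_2^0),\qquad
\rho=\Bigl(\frac{p-\lambda}{p+\lambda}\Bigr)^n\Bigl(\frac{q\lambda-1}{q\lambda+1}\Bigr)^m,
\end{equation}
where $F_\iota^0$ is the value at $n=m=0$. We call a rational row $f=(f_1,f_2)$, bounded at
$\infty$, \emph{admissible} if it satisfies the following pole conditions:
\begin{itemize}
\item $f_1$ has poles only in $\cE(\bK_2)$, and $f_2$ only in $\cE(\bK_1)$;
\item $f_2-\lambda F_1f_1$ is regular on $\cE(\bK_1)$, and $f_1-F_2f_2$ on $\cE(\bK_2)$.
\end{itemize}
Its \emph{type} is $(f_1(\infty),f_2(0))$. A column operation shows that the determinant of
two rows satisfying the pole conditions has no finite poles. In particular, the determinant
of two admissible rows is constant.

\begin{prop}\label{rows}
{\rm(i)} At a given lattice point, $\bI-\bM_1\bM_2$ is invertible if and only if every
admissible row of type $(0,0)$ vanishes. In that case there is exactly one matrix $G$ with
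admissible rows of types $(1,0)$ and $(0,1)$. It has $\det G=v$ and, if $v\ne0$, it
satisfies \eqref{jets} with the fields \eqref{akns}.

{\rm(ii)} If such a matrix $G$ exists and $\det G\ne0$, then $\bI-\bM_1\bM_2$ is invertible.

{\rm(iii)} If $\bI-\bM_1\bM_2$ is invertible and $v\ne0$ on $\mathbb Z^2$, then \eqref{akns}
is a solution with dressing matrix $G$.
\end{prop}

\begin{proof}
(i) A row is admissible of type $(x_1,x_2)$ exactly when $f_1=x_1+\Pi_2(F_2f_2)$ and
$f_2=x_2+\lambda\Pi_1(F_1f_1)$. With $\by^T=\bs_1^Tf_1(\bK_1)$ and
$\bz^T=\bs_2^Tf_2(\bK_2)\bK_2^{-1}$, this reads
\begin{equation}\label{f}
f_1=x_1+\ii\bz^T(\lambda-\bK_2)^{-1}\br_2,\qquad
f_2=x_2-\ii\lambda\by^T(\lambda-\bK_1)^{-1}\br_1 .
\end{equation}
For $h=\bz^T(\lambda-\bK_2)^{-1}\br_2$ one has $\bs_1^Th(\bK_1)=-\bz^T\bM_2$, and likewise
with the indices exchanged. This is clear for diagonal $\bK_\iota$, and follows in general
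by similarity and continuity. So admissible rows correspond bijectively to solutions of
\[
\by^T=x_1\bs_1^T-\ii\bz^T\bM_2,\qquad \bz^T=x_2\bs_2^T\bK_2^{-1}+\ii\by^T\bM_1 ,
\]
a system with determinant $\det(\bI-\bM_1\bM_2)$. Type $(1,0)$ gives
$\by^T=\bs_1^T(\bI-\bM_1\bM_2)^{-1}$ and $\bz^T=\ii\by^T\bM_1$. Type $(0,1)$ gives
$\bz^T=\bs_2^T\bK_2^{-1}(\bI-\bM_2\bM_1)^{-1}$. Expanding \eqref{f} at $0$ and $\infty$,
and using that $\det G$ is constant, we obtain \eqref{jets} and \eqref{akns}.

(ii) If $f$ is admissible, the entries of $fG^{-1}$ are determinants of admissible rows
divided by $\det G$. So $fG^{-1}$ is constant, and it equals the type of $f$. Now apply (i).

(iii) By \eqref{rho}, the rows of $\wt G\cL_0$ satisfy the pole conditions at $(n,m)$. Hence
$\wt G\cL_0G^{-1}$ is a polynomial of degree one. By \eqref{jets}, its constant term is
lower triangular with diagonal $(p\beta,p)$, and its leading coefficient is upper
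triangular with diagonal $(1,-\beta)$. Its determinant is $\beta(p^2-\lambda^2)$. It is
therefore a matrix $\cL$ satisfying \eqref{quad}. The same argument applies to
$\wh G\cM_0G^{-1}$, and \eqref{dress} implies \eqref{lax}.
\end{proof}

The local reduction is imposed in \cite[Theorem 5.1]{MWZ} through
\begin{equation}\label{red}
\bK_2=-\bK_1^*,\qquad \br_2=\ii\bK_2\br_1^*,\qquad \bs_2=\bs_1^* .
\end{equation}
The next theorem shows that no singularity can then occur. Its proof is a rational instance
of the vanishing lemma for Riemann--Hilbert problems \cite{Z1989}.

\begin{theorem}\label{regular}
Under \eqref{red}, $\bI-\bM_1\bM_2$ is invertible and $|v|=1$ on all of $\mathbb Z^2$.
Formula \eqref{akns} gives a soliton solution of the discrete MTM, with a dressing matrix of
the form $[A,B;v]$.
\end{theorem}

\begin{proof}
Condition \eqref{red} gives $F_2=-\ii F_1^\#$. So if $(A,\lambda B)$ is admissible of type
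$(x,0)$, then $(-\ii B^\#,A^\#)$ is admissible of type $(0,A(0)^*)$. The determinant of
these rows is constant, and evaluation at $\infty$ gives
\begin{equation}\label{norm}
AA^\#+\ii\lambda BB^\#=|x|^2 .
\end{equation}
For $\lambda=\ii\kappa$ with $\kappa<0$, the left side is $|A|^2+|\kappa||B|^2$. Thus $x=0$
forces $A=B=0$, and Proposition \ref{rows}(i) gives invertibility. For $x=1$, evaluating
\eqref{norm} at $0$ gives $|v|=1$, and the second row of $G$ is $v(-\ii B^\#,A^\#)$ by
uniqueness. Then \eqref{jets} gives $q_2=q_1^*$ and $q_4=q_3^*$. Finally, there are no
imaginary poles because $\cE(\bK_1)$ and $\cE(-\bK_1^*)$ are disjoint.
\end{proof}

\subsection{A uniform bound}

\begin{theorem}\label{bounded}
Every soliton solution of the discrete MTM with a dressing matrix of the form $[A,B;v]$
satisfies
\[
\sup_t\Bigl(\Lambda(t)+\sum_{\Sigma_t}(|q_1|+|q_3|)\Bigr)<\infty .
\]
\end{theorem}

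\begin{proof}
Let $E$ be a monic common denominator as in the definition, of degree $d$. For a suitable
constant $u$, the matrix $P=G\,[E,0;u]$ is normalized of degree $d$ with positive weight,
and it still satisfies \eqref{dress}. Its determinant is proportional to $EE^\#$, so it has
$d$ zeros in $\Omega$, which do not depend on $(n,m)$. On a finite piece of a staircase we
have
\begin{equation}\label{inter}
P_{j+1}Y_j=R_jP_j,
\end{equation}
where $R_j$ are the edge matrices of the solution and $Y_j$ those of the vacuum. We remove
the zeros one at a time. In Steps 1 and 2 the $Y_j$ may be any edge matrices satisfying
\eqref{inter}, with sizes $\varepsilon(Y_j)$. The constants do not depend on the piece.

\textbf{Step 1:} Removing a zero $k\in\Omega$. Choose unit vectors $\xi_j\in\ker P_j(k)$
successively, with $Y_j(k)\xi_j\in\mathbb C\xi_{j+1}$. This is possible by \eqref{inter},
also when $Y_j(k)\xi_j=0$. Let $g_j$ be the factor of Proposition \ref{factor} with weight
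$|k|$. By that proposition, $P_j'=P_jg_j^{-1}$ is normalized of degree $d-1$, and
$Y_j'=g_{j+1}Y_jg_j^{-1}$ is an edge matrix of the same kind as $Y_j$. Moreover
$P'_{j+1}Y'_j=R_jP'_j$.

\textbf{Step 2:} The size of $Y'_j$. Let the components of $\xi_j$ have moduli
$\cos\vartheta_j$ and $\sin\vartheta_j$, with $0\le\vartheta_j\le\pi/2$, and put
$\delta_j=\vartheta_j-\vartheta_{j+1}$. At $\lambda=k$, the ratio of the second diagonal
entry to the first has modulus at most $\varrho<1$ for both $\cL_0$ and $\cM_0$. Hence
$\det(\xi_{j+1},Y_j(k)\xi_j)=0$ implies
$\sin\vartheta_{j+1}\cos\vartheta_j\le\varrho\cos\vartheta_{j+1}\sin\vartheta_j+C\varepsilon(Y_j)$,
that is,
\begin{equation}\label{lyap}
(1-\varrho)\sin(\vartheta_j+\vartheta_{j+1})\le(1+\varrho)\sin\delta_j+C\varepsilon(Y_j).
\end{equation}
The left side is nonnegative, so $\delta_j\ge-C\varepsilon(Y_j)$. Since
$\sum\delta_j\le\pi/2$, this bounds $\sum|\delta_j|$. Using \eqref{lyap} again, together
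with $\sin2\vartheta_j\le\sin(\vartheta_j+\vartheta_{j+1})+|\delta_j|$, we get
\begin{equation}\label{var}
\sum_j\bigl(|\delta_j|+\sin2\vartheta_j\bigr)\le C\Bigl(1+\sum_j\varepsilon(Y_j)\Bigr).
\end{equation}
By \eqref{g}, the diagonal part of $g_j$ is a smooth function of $\vartheta_j$ and its
off-diagonal part is $O(\sin2\vartheta_j)$. Also $g_j^{\pm1}$ is uniformly bounded at
$\lambda=\pm\ii$. Evaluating $Y'_j$ at these two points gives
$\varepsilon(Y_j')\le C(\varepsilon(Y_j)+|\delta_j|+\sin2\vartheta_j)$. So
$\sum\varepsilon(Y'_j)$ also obeys the bound \eqref{var}.

\textbf{Step 3:} After $d$ repetitions the remaining factor of $P_j$ is the identity, and
the last family of edge matrices is $R_j$. Hence $\sum\varepsilon(R_j)\le C$. Each $P_j$ is
a product of $d$ factors with bounded coefficients, whose off-diagonal parts are summable
in $j$ by \eqref{var}. By \eqref{jets}, $|q_1|$ and $|q_3|$ are fixed multiples of the
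moduli of two off-diagonal coefficients of $P_j$. This bounds their sums as well.
\end{proof}

\section{Scattering data and radiation}\label{s4}

We now take an arbitrary localized solution of the four-component model, define its
scattering data, and estimate the radiation from below.

\subsection{Jost solutions}

On edge $j$ of $\Sigma_t$ put $X_j=\cL/(p+\lambda)$ and $\zeta_j=(p-\lambda)/(p+\lambda)$,
or $X_j=\cM/(q\lambda+1)$ and $\zeta_j=(q\lambda-1)/(q\lambda+1)$, according to its
direction. Then $\rho_{j+1}=\zeta_j\rho_j$ and $|\zeta_j|<1$ in $\Omega$. Uniformly in
$\lambda$,
\begin{equation}\label{X}
X_j=\diag(1,\zeta_j)+O(\varepsilon_j)\ \text{ on }\overline\Omega,\qquad
\zeta_j^{-1}X_j=\diag(\zeta_j^{-1},1)+O(\varepsilon_j)\ \text{ on }-\overline\Omega .
\end{equation}
Let $\mathscr A_\pm$ be the algebra of functions holomorphic in $\pm\Omega$ and continuous
on its closure, including $\infty$. By \eqref{X}, the column and row
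\[
\phi=\lim_{l\to-\infty}X_{j-1}\cdots X_l\,e_1,\qquad
\psi=\lim_{l\to\infty}e_1^TX_l\cdots X_j
\]
exist at vertex $j$ as uniform limits, with entries in $\mathscr A_+$. Replacing $e_1$ by
$e_2$ and each $X_l$ by $\zeta_l^{-1}X_l$ defines $\bar\phi$ and $\bar\psi$, with entries in
$\mathscr A_-$; here the bar is not a conjugation. All four are bounded by
$e^{C\Lambda(t)}$. Consecutive staircases share every second vertex, so by \eqref{lax}
these are well defined functions of $(n,m)$.

Let $v$ be the product of the $\alpha$'s and $\beta$'s on the edges to the left of the
vertex, and $\omega\ne0$ their product over the whole staircase. On the imaginary axis
$\det(\phi,\bar\phi)=v$ and $\psi_1\bar\psi_2-\psi_2\bar\psi_1=\omega/v$. The functions
\[
a=\psi\phi,\qquad \bar a=\bar\psi\bar\phi,\qquad b=\rho^{-1}\bar\psi\phi,\qquad
\bar b=\rho\,\psi\bar\phi
\]
are continuous there and independent of $(n,m)$. Expanding these products gives
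$a\bar a-b\bar b=\omega$ and
\begin{equation}\label{jump}
b\rho\,\psi_1=a\bar\psi_1+\frac{\omega}{v}\phi_2,\qquad
\bar b\rho^{-1}\bar\psi_2=\bar a\psi_2+\frac{\omega}{v}\bar\phi_1 .
\end{equation}
The matrices $X_j$ are lower triangular at $0$ and upper triangular at $\infty$, so
\begin{equation}\label{ends}
\phi(\infty)=e_1,\qquad\bar\phi(0)=e_2,\qquad a(\infty)=\bar a(0)=1 .
\end{equation}
In particular, neither $a\in\mathscr A_+$ nor $\bar a\in\mathscr A_-$ vanishes on an
interval of the axis. If $b\not\equiv0$, there is therefore a nondegenerate compact interval
$I\subset\mathbb R\setminus\{0\}$ with $ab\ne0$ on $\ii I$.

\subsection{A lower bound for the radiation}

Fix such an interval $I$. In this subsection all matrices are conjugated by
$\diag(1,\sqrt\lambda)$, with the cut along the imaginary half-axis that does not contain
$\ii I$, and we keep the same notation. This multiplies $\phi_2,\bar\psi_1,b$ by
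$\sqrt\lambda$ and divides $\psi_2,\bar\phi_1,\bar b$ by $\sqrt\lambda$. Estimate
\eqref{X} remains true, so the entries stay in $\mathscr A_\pm$, and \eqref{jump} holds off
the cut.

For $k=\ii\kappa+\eta\in\Omega$, let
\[
\langle f\rangle_k=\int_{\mathbb R}f(\ii\kappa+\ii\eta y)\,d\varpi(y),\qquad
d\varpi=\frac{dy}{\pi(1+y^2)},\qquad
\mu^2=1+\bigl\langle|\phi|^2+|\psi|^2+|\bar\psi|^2\bigr\rangle_k .
\]
Thus $\langle f\rangle_k=f(k)$ for $f\in\mathscr A_+$. The bound $e^{C\Lambda(t)}$ is useless
when $\Lambda(t)$ grows, and the following estimate replaces it.

\begin{prop}\label{apriori}
For a localized solution of the discrete MTM, $\mu\le C(1+|\psi_1(k)|)$ at all vertices and
for all $k$ with $0<\re k\le1/2$.
\end{prop}

\begin{proof}
\textbf{Step 1:} An interior bound. On a small disc around $\lambda=1$ we have
$|\zeta_j|\le\varrho<1$. The error in \eqref{X} is $O(\theta_j)$ on the diagonal and
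$O(\sqrt{\theta_j})$ off it. For $x\in\mathbb C^2$ this gives
\[
|X_jx|^2\le|x_1|^2+\varrho^2|x_2|^2+C\sqrt{\theta_j}\,|x_1x_2|+C\theta_j|x|^2
\le(1+C'\theta_j)|x|^2 .
\]
Hence $|\phi|,|\psi|\le e^{CQ}$ on that disc, at every vertex of $\mathbb Z^2$.

\textbf{Step 2:} An identity on the axis. By \eqref{sph} and \eqref{form}, $X_j$ lies in
$U(1,1)$ on the upper half-axis and in $U(2)$ on the lower one. With $\sigma=1$ and
$\sigma=-1$ respectively, it follows that
\begin{equation}\label{unit}
|\phi_1|^2-\sigma|\phi_2|^2=|\psi_1|^2-\sigma|\psi_2|^2=1,\qquad|\bar\psi|=|\psi| .
\end{equation}
Thus $|a-\psi_1\phi_1|^2=|\psi_2\phi_2|^2=(|\psi_1|^2-1)(|\phi_1|^2-1)$, which is
\[
|\phi_1|^2+|\psi_1|^2=1-|a|^2+2\re(a^*\phi_1\psi_1).
\]

\textbf{Step 3:} Averaging. Let $z=(1-\lambda)/(1+\lambda)$. Since $a$ is continuous, there
is a Laurent polynomial $h$ in $z$ with $|a^*-h|\le1/2$ on the axis. It does not depend on
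the vertex. Then
\[
\tfrac12\bigl(|\phi_1|^2+|\psi_1|^2\bigr)\le1+2\re(h\phi_1\psi_1).
\]
Write $h\phi_1\psi_1=f+f_0$, where $f\in\mathscr A_+$ and $f_0$ is the principal part at
$z=0$. This is a polynomial in $1/z$ of bounded degree, and its coefficients are bounded by
Step 1 and Cauchy's estimates. As $|z(k)|\ge1/3$, we get
\[
\langle h\phi_1\psi_1\rangle_k=(h\phi_1\psi_1)(k)-f_0(k)+\langle f_0\rangle_k
=O\bigl(1+|\phi_1(k)\psi_1(k)|\bigr).
\]
Together with \eqref{unit} and $|\phi_1(k)|\le\mu$, this yields
$\mu^2\le C(1+\mu|\psi_1(k)|)$, and the claim follows.
\end{proof}

On the axis $\rho(\ii\kappa)=\pm e^{-\ii\Theta(\kappa)}$, where
$\Theta=2n\arctan(\kappa/p)+2m\arctan(q\kappa)$. At vertex $j$ of $\Sigma_t$,
\begin{equation}\label{V}
\Theta'(\kappa)=\Bigl(\frac{p}{p^2+\kappa^2}+\frac{q}{1+q^2\kappa^2}\Bigr)\bigl(j-V(\kappa)t\bigr)+O(1),
\qquad V(\kappa)=\frac{pq-1}{pq+1}\cdot\frac{p-q\kappa^2}{p+q\kappa^2}.
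\end{equation}
So $V$ is the group velocity. Since $pq\ne1$, the set $V(I)$ is a nondegenerate compact
subinterval of $(-1,1)$.

\begin{prop}\label{window}
Let $|t_\nu|\to\infty$ and $j_\nu/t_\nu\in V(I)$, and let $w_\nu$ be integers with
$w_\nu|t_\nu|^{-1/2}\to\infty$. Assume that the solution satisfies the local reduction, or
that $\sup_\nu\Lambda(t_\nu)<\infty$. Then
$\sum_{|l-j_\nu|\le w_\nu}\varepsilon_l(t_\nu)$ does not tend to zero.
\end{prop}

\begin{proof}
Suppose it does. Choose $\kappa_\nu\in I$ with $V(\kappa_\nu)=j_\nu/t_\nu$, and assume after
extraction that $\kappa_\nu\to\kappa$. Put $\eta_\nu=|t_\nu|^{-1/2}$ and
$k_\nu=\ii\kappa_\nu+\eta_\nu$. We take the Jost solutions at vertex $j_\nu$ of
$\Sigma_{t_\nu}$, form $\mu$ with $k=k_\nu$, and regard boundary values as functions of $y$
through $\lambda=\ii\kappa_\nu+\ii\eta_\nu y$. In both cases of the hypothesis
\begin{equation}\label{mu}
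\mu\le C(1+|\psi_1(k_\nu)|),\qquad|\omega/v|\le C .
\end{equation}

\textbf{Step 1:} The functions $\phi_2/\mu$, $\psi_2/\mu$ and $\bar\psi_1/\mu$ tend weakly to
zero in $L^2(\varpi)$. By \eqref{X}, the product of the $w_\nu$ matrices $X_l$ to the left
of the vertex is $\diag(1,Z)+o(1)$, uniformly on the axis, where $Z$ is the product of the
corresponding $\zeta_l$. If $\phi^\circ$ is the Jost column at vertex $j_\nu-w_\nu$, then
for large $\nu$
\[
|\phi^\circ|\le2|\phi|,\qquad \phi_2=Z\phi_2^\circ+o(1)|\phi|\qquad\text{on the axis}.
\]
So $Z\phi_2^\circ/\mu\in\mathscr A_+$ is bounded in $L^2(\varpi)$. Fix $s\in\Omega$. At
$\lambda=\ii\kappa_\nu+\eta_\nu s$ the Poisson formula bounds $\phi_2^\circ/\mu$, while
$|Z|\le\exp(-cw_\nu\eta_\nu\re s)\to0$. Thus all Poisson integrals of $Z\phi_2^\circ/\mu$
tend to zero. The Poisson kernels, viewed as densities with respect to $\varpi$, span a
dense subspace of $L^2(\varpi)$, so the claim follows for $\phi_2$. For $\psi_2$ and
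$\bar\psi_1$ use the $w_\nu$ edges to the right of the vertex, working in $\Omega$ and
$-\Omega$ respectively.

\textbf{Step 2:} The function $\psi_1/\mu$ tends weakly to zero. By \eqref{V},
$\Theta'(\kappa_\nu)=O(1)$, and $\Theta''=O(|t_\nu|)$. Hence $d\Theta/dy=O(1+|y|)$. After
extraction, $\rho$ converges locally uniformly in $y$ to a unimodular function. Also $a$
and $b$ converge locally uniformly to the nonzero constants $a(\ii\kappa)$ and
$b(\ii\kappa)$. The first relation in \eqref{jump} and Step 1 show that $\psi_1/\mu$ tends
to zero against compactly supported test functions. It is bounded in $L^2(\varpi)$, so the
claim follows.

\textbf{Step 3:} Testing against the constant $1$ shows that $\psi_1(k_\nu)$ and
$\psi_2(k_\nu)$ are $o(\mu)$. By \eqref{mu}, $\mu$ is then bounded. Hence
$\psi(k_\nu)\to0$ while $|\phi(k_\nu)|\le\mu\le C$, and
$a(k_\nu)=\psi(k_\nu)\phi(k_\nu)\to0$. This contradicts $a(\ii\kappa)\ne0$.
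\end{proof}

When $\sup_\nu\Lambda(t_\nu)<\infty$, the same conclusion holds for an interval on which
$\bar a\bar b\ne0$. One exchanges the half-planes and uses the second relation in
\eqref{jump}.

\section{Completeness of the Cauchy matrix solutions}\label{s5}

We first identify the reflectionless solutions and then combine this with the estimates of
the previous two sections.

\subsection{Reflectionless solutions}

Formula \eqref{akns} excludes the eigenvalues $\pm p$ and $\pm1/q$, which belong to
solitons moving along a lattice direction, that is, at the speed of light. Such solitons
exist. The simplest has $q_\iota\equiv0$, $\alpha\equiv1$, $\beta=-1$ for $n=0$ and
$\beta=1$ otherwise. They are ruled out by the condition
\begin{equation}\label{L}
\lim_{m\to-\infty}\cL(n,m)=\cL_0\ \text{ for each }n,\qquad
\lim_{n\to-\infty}\cM(n,m)=\cM_0\ \text{ for each }m .
\end{equation}

\begin{prop}\label{refl}
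A localized solution with $b=\bar b=0$ is a soliton solution, with dressing matrix
$G=(\phi,\bar\phi)$. It is given by \eqref{akns} with $\cE(\bK_1)\subset\Omega$ and
$\cE(\bK_2)\subset-\Omega$ if and only if \eqref{L} holds. Under the local reduction $G$ has
the form $[A,B;v]$, and the data in \eqref{akns} can be chosen to satisfy \eqref{red}.
\end{prop}

\begin{proof}
\textbf{Step 1:} The dressing matrix. Since $a\bar a=\omega$ on the axis, $a$ continues to
a rational function without zeros or poles on the axis or at $\infty$. It has $N$ zeros, all
in $\Omega$, and $\bar a$ has $N$ zeros, all in $-\Omega$. From $\psi\phi=a$,
$\bar\psi\phi=0$ and their barred analogues we obtain
\[
\phi=\frac{v}{\bar a}\,(\bar\psi_2,-\bar\psi_1)^T,\qquad
\bar\phi=\frac{v}{a}\,(-\psi_2,\psi_1)^T .
\]
So $\phi$ and $\bar\phi$ are rational. Their poles lie among the zeros of $\bar a$ and of
$a$ respectively, with at most the same multiplicities. The matrix $G$ satisfies
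\eqref{dress} by construction. By \eqref{ends} and $\det G=v$, it has expansions of the
form \eqref{jets}.

The fields defined by these expansions solve \eqref{lin}. They tend to zero as
$j\to-\infty$, because $G$ tends to the identity uniformly on the axis and stays in a
finite-dimensional space. Their differences with the given fields are multiplied along each
edge by $\pm\alpha^{\pm1}$ or $\pm\beta^{\pm1}$, and so they vanish, since
$\Lambda(0)<\infty$.

On the axis, $G$ is the limit of $X_{j-1}\cdots X_l$ times the inverse of the same product
for the vacuum. Under the local reduction it therefore has the form \eqref{form}.

\textbf{Step 2:} Condition \eqref{L} excludes the exceptional eigenvalues. At $\lambda=p$
the matrices $X_j$ have rank one on $n$-edges and are invertible on $m$-edges. Far to the
left $\phi(p)\ne0$, and far to the right $\psi(p)\ne0$. So $a(p)=0$ forces
$X_{j+2}X_{j+1}X_j=0$ at $p$ for some $n$-edge $j$. By \eqref{lax} and the invertibility of
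$\cM(p)$, there is then an $n$ such that $\cL(n+1,m)\cL(n,m)$ vanishes at $p$ for all $m$.
This contradicts \eqref{L}, because $\cL_0(p)^2\ne0$. The same argument shows that
$a(1/q)$, $\bar a(-p)$ and $\bar a(-1/q)$ are nonzero.

\textbf{Step 3:} The Cauchy data. Assume \eqref{L} and let $a(k)=0$. All $X_j(k)$ are
invertible, so $\phi(k)\ne0$ at every vertex. At $n=m=0$ choose $\iota$ with
$\phi_\iota(k)\ne0$ and put $F=\bar\phi_\iota/(\lambda\phi_\iota)$. Since $\det G=v$, the
column $\bar\phi-\lambda F\phi$ is regular at $k$. Let $F_1^0$ be the sum of the principal
parts of these functions $F$ over all zeros of $a$. It can be written as
$-\ii(\bs_1^0)^T(\lambda-\bK_1)^{-1}\br_1^0$, where $\bK_1$ has one Jordan block for each
zero, of size equal to its multiplicity. The zeros of $\bar a$ give $F_2^0$ and $\bK_2$ in
the same way. Under the local reduction we may take $F_2^0=-\ii(F_1^0)^\#$, which is
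realized by \eqref{red}.

The rows of $G$ are now admissible at the origin. The Lax matrices are invertible on both
spectra, so by \eqref{dress} and \eqref{rho} the rows are admissible at every vertex.
Proposition \ref{rows}(ii) and (i) give \eqref{akns}.

Conversely, suppose \eqref{akns} holds with $\cE(\bK_1)\subset\Omega$ and
$\cE(\bK_2)\subset-\Omega$. The matrix $G$ of Proposition \ref{rows} depends only on
$F_1,F_2$, so by \eqref{rho} we may keep $\bs_\iota$ fixed and take
$\br_1=\rho(\bK_1)^{-1}\br_1^0$, $\br_2=\rho(\bK_2)\br_2^0$. These vectors tend to zero as
$n\to-\infty$ or $m\to-\infty$. Hence $G$ tends to the identity and \eqref{L} holds.
\end{proof}

\subsection{The four-component model}

\begin{theorem}\label{four}
A localized solution of the discrete four-component MTM with
$\liminf_{|t|\to\infty}\Lambda(t)<\infty$ is a soliton solution. If it also satisfies
\eqref{L}, it is an AKNS-type solution \eqref{akns}.
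\end{theorem}

\begin{proof}
Let $\Lambda(t_\nu)\le C$ with $|t_\nu|\to\infty$, and suppose $b\not\equiv0$. Take
$w_\nu=\lfloor|t_\nu|^{3/4}\rfloor$. The interval $t_\nu V(I)$ contains at least
$c|t_\nu|^{1/4}$ disjoint windows $|l-j|\le w_\nu$. On one of them
$\sum\varepsilon_l=O(|t_\nu|^{-1/4})$, contrary to Proposition \ref{window}. So $b=0$, and
likewise $\bar b=0$. Now apply Proposition \ref{refl}.
\end{proof}

The theorem assumes no symmetry, so it applies to the nonlocal reductions as well. In
particular, within this class the KP-type scheme gives nothing that the AKNS-type scheme
does not.

\subsection{The discrete MTM}

\begin{theorem}\label{main}
For every localized solution of the discrete MTM, exactly one of the following holds.
\begin{itemize}
\item[(i)] $b\equiv0$. The solution is a soliton solution, and both $\Lambda(t)$ and
$\sum_{\Sigma_t}(|q_1|+|q_3|)$ are bounded in $t$.
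\item[(ii)] $b\not\equiv0$. For all large $|t|$,
\begin{equation}\label{two}
c|t|^{1/2}\le\sum_{|j|\le|t|}\varepsilon_j(t)\le\Lambda(t)\le C|t|^{1/2},\qquad
\sum_{\Sigma_t}(|q_1|+|q_3|)\ge c|t|^{1/2}.
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
After the conjugation of Section \ref{s4}, the scattering matrix
$\bigl(\begin{smallmatrix}a&\bar b\\b&\bar a\end{smallmatrix}\bigr)$ lies in $U(1,1)$ or
$U(2)$. So $b\equiv0$ implies $\bar b\equiv0$, and (i) follows from Proposition \ref{refl}
and Theorem \ref{bounded}.

Let $b\not\equiv0$. There are $W,\delta,t_0>0$ such that
\[
\sum_{|l-j|\le W|t|^{1/2}}\varepsilon_l(t)\ge\delta\qquad
\text{whenever }|t|\ge t_0\text{ and }j/t\in V(I).
\]
Otherwise the choices $W=t_0=\nu$, $\delta=1/\nu$ would give a sequence forbidden by
Proposition \ref{window}. For large $|t|$ the interval $tV(I)\subset[-|t|,|t|]$ contains at
least $c|t|^{1/2}$ disjoint windows of this length. This gives the lower bound for
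$\sum\varepsilon_j$, and the upper bound is \eqref{upper}. Finally, \eqref{lin} and
\eqref{sph} give $\Lambda(t)\le Q+C\sum_{\Sigma_t}(|q_1|+|q_3|)$, which yields the last
inequality.
\end{proof}

Case (ii) already occurs for data with $U_3\ne0$ on a single edge and vacuum elsewhere. The
exponent $1/2$ in the following characterization is therefore optimal.

\begin{theorem}\label{char}
For a localized solution of the discrete MTM satisfying \eqref{L}, the following are
equivalent.
\begin{itemize}
\item[(a)] It is an AKNS-type Cauchy matrix solution \eqref{akns}, \eqref{red}.
\item[(b)] $\Lambda(t)$ is bounded.
\item[(c)] $\liminf_{|t|\to\infty}|t|^{-1/2}\Lambda(t)=0$.
\item[(d)] Along some sequence $|t|\to\infty$, all of the charge except $o(1)$ lies on a set
of $o(|t|)$ edges.
\end{itemize}
\end{theorem}

\begin{proof}
Theorems \ref{regular} and \ref{bounded} give (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is
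trivial. Under (b), at most $C|t|^{1/2}$ edges have $\varepsilon_j\ge|t|^{-1/2}$, and the
others carry charge $O(|t|^{-1/2})$. So (b) implies (d). Under (d), the Cauchy--Schwarz
inequality on the given set and on its complement shows that
$\sum_{|j|\le|t|}\sqrt{\theta_j}=o(|t|^{1/2})$ along the sequence. Thus each of (c) and (d)
is incompatible with \eqref{two}. Then $b=\bar b=0$, and Proposition \ref{refl} gives (a).
\end{proof}

\begin{remark}
A localized solution that reproduces itself after a nonzero time, up to a translation and a
phase, has bounded $\Lambda(t)$. So every such travelling wave or breather is a soliton
solution, and under \eqref{L} it is given by \eqref{akns}.
\end{remark}

\section{Conclusions}\label{s6}

We have given a Lax pair for the discrete four-component MTM and shown that it governs the
model near the vacuum. On this branch the local reduction is globally solvable and has a
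nonnegative conserved charge. Its AKNS-type Cauchy matrix solutions are regular and
uniformly summable. Together with the solutions containing light-speed solitons, they are
the only localized solutions that do not radiate, and every other localized solution has
$\ell^1$ norm of exact order $|t|^{1/2}$.

Some questions remain. For the four-component model and its nonlocal reductions we have
proved completeness only among solutions bounded in $\ell^1$ along a sequence of times.
Proposition \ref{apriori} uses the local reduction, and we do not know the sharp growth rate
without it. Solutions of finite charge that are not summable, such as algebraic solitons,
are outside our class, and their description would require an extension of \eqref{akns}.
Finally, nothing is claimed about solutions of \eqref{D} off the integrable branch.

\end{document}
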